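\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\Prv}{\mathsf{Prv}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ed}{\rightsquigarrow}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}

\title{The exact strength of Feferman's progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pakhomov, Rathjen and Rossegger showed that each true $\Pi_{2n+1}$ sentence follows from full uniform reflection iterated over $\PA$ along some computable well-order of type $\omega^n+1$. They asked whether $\Pi_{2n+1}$-reflection is enough. We show that it is, already over elementary arithmetic. We then determine, for every level of reflection and every computable ordinal, exactly which sentences are provable by an iteration of that length. We do the same for Kleene's $\mc O$, where the bound $\omega^{n+1}+1$ turns out to be sharp. Finally, we extend the results to the hyperarithmetical hierarchy: the optimal length for $\Pi_{2\alpha}$ and $\Pi_{2\alpha+1}$ sentences is $\omega^\alpha+1$.
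\end{abstract}

\maketitle

\section{Introduction}

A sound c.e.\ theory of arithmetic can always be strengthened by adding a statement of its soundness. Turing \cite{Tur39} proposed to repeat this step transfinitely, and found that the outcome depends on how the ordinals are presented. Each true $\Pi_1$ sentence becomes provable after $\omega+1$ steps if the notation for $\omega$ is chosen to suit the sentence. Feferman \cite{Fef62} reached all true arithmetical sentences by iterating the uniform reflection scheme
\[\forall x\,\big(\Prv_U(\gn{\psi(\dot x)})\to\psi(x)\big).\]
We write $\RFN_m(U)$ for this scheme restricted to $\psi\in\Pi_m$, and $\RFN_\infty(U)$ for the full scheme. The result of iterating $\RFN_m$ over a theory $T$ along an order $\mc L$ is denoted by $\RFN^{\mc L}_m(T)$.

The sharpest version of Feferman's theorem so far is due to Pakhomov, Rathjen and Rossegger \cite{PRR25}. They proved that each true $\Pi_{2n+1}$ sentence is a theorem of $\RFN_\infty^{\mc L}(\PA)$ for some computable $\mc L\cong\omega^n+1$, whereas for $n\ge1$ the orders of type at most $\omega^n$ miss a true $\Pi_{2n}$ sentence. For notations in Kleene's $\mc O$ they obtained the upper bound $\omega^{n+1}+1$, which they expected to be sharp. They also expected that full reflection could be weakened to $\RFN_{2n+1+C}$ for some constant $C$, and left open whether $\RFN_{2n+1}$ suffices at length $\omega^n+1$.

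We settle these questions as part of a complete description of what can be proved with a given level of reflection and a given length.

\subsection{Results and structure of the paper}
Throughout, $T$ is a sound c.e.\ extension of elementary arithmetic $\EA$. An \emph{elementary order} is given by a bounded formula which $\EA$ proves to define a linear order. In particular, it is $\PA$-verifiable in the sense of \cite{PRR25}.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $n=\lfloor k/2\rfloor$. For every true $\Pi_k$ sentence $\varphi$ there is an elementary order $\mc L\cong\omega^n+1$ with
\[\RFN_k^{\mc L}(T)\vdash\varphi.\]
\end{theorem}

The case $k=2n+1$, $T=\PA$ answers the question of \cite{PRR25}. For $k\ge2$, neither the level of reflection nor the length can be lowered, however much the other is raised (Corollary~\ref{cor:sharp}).

For a computable ordinal $\gamma\ge1$, let $\mathsf F^\gamma_m(T)$ be the set of sentences that are provable in $\RFN^{\mc L}_m(T)$ for some computable $\mc L\cong\gamma$. For $\gamma<\omega^\omega$, let $\RFN^\gamma_m(T)$ be the iteration along the Cantor normal form presentation of $\gamma$. Let $\Th_k$ be the set of true $\Pi_k$ sentences and $\Th_\infty$ their union. In equations and inclusions we identify a theory with its set of theorems. Put
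\[
h(\gamma)=\begin{cases}
1&\text{if }\gamma\le\omega,\\
2n+1&\text{if }\omega^n<\gamma\le\omega^{n+1},\ 1\le n<\omega,\\
\infty&\text{if }\gamma\ge\omega^\omega.
\end{cases}
\]

\begin{theorem}\label{thm:exact}
For $1\le m\le\infty$ and every computable ordinal $\gamma\ge1$,
\[
\mathsf F^\gamma_m(T)=\begin{cases}
T+\Th_m&\text{if }m\le h(\gamma),\\
\RFN^\gamma_m(T)+\Th_{h(\gamma)}&\text{if }m>h(\gamma).
\end{cases}
\]
The same set is obtained if only elementary orders are admitted.
\end{theorem}

So the freedom to choose a presentation of $\gamma$ is worth exactly the true sentences of level $\min(m,h(\gamma))$. Kleene's notations are worth two quantifiers less than arbitrary presentations. Let $\mathsf O^\gamma_m(T)$ be the set of sentences provable at some $a\in\mc O$ with $|a|=\gamma$, and put $h_{\mc O}(\gamma)=\max(h(\gamma)-2,0)$, where $\infty-2=\infty$.

\begin{theorem}\label{thm:O}
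The equation of Theorem~\ref{thm:exact} holds with $\mathsf O^\gamma_m(T)$ and $h_{\mc O}$ in place of $\mathsf F^\gamma_m(T)$ and $h$. For finite $k$ with $1\le k\le m$, the least $\gamma$ such that $\Th_k\subseteq\mathsf O^\gamma_m(T)$ is $\omega^{\lfloor k/2\rfloor+1}+1$.
\end{theorem}

The pattern stops at $\omega^\omega$ only because the language of arithmetic is exhausted there. Let $\Lambda$ be a computable limit ordinal. In Section~\ref{sec:hyp} we define a theory $\PA_\Lambda$, which is $\PA$ with a truth predicate for computable infinitary $\Pi_\beta$ sentences, $\beta<\Lambda$. It has no axioms of transfinite induction.

\begin{theorem}\label{thm:hyp}
Let $T$ be a sound c.e.\ extension of $\PA_\Lambda$ and let $1\le\alpha<\Lambda$. If $\omega^\alpha<\gamma\le\omega^{\alpha+1}$, and $1\le\beta<\Lambda$ or $\beta=\infty$, then
\[\mathsf F^\gamma_\beta(T)=\RFN^\gamma_\beta(T)+\Th_{\min(\beta,2\alpha+1)}.\]
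In particular, for $\beta\le2\alpha+1$, each true $\Pi_\beta$ sentence is provable by iterating $\Pi_\beta$-reflection along an order of type $\omega^\alpha+1$. Some true $\Pi_{2\alpha}$ sentence is not provable by iterating full reflection along any computable order of type at most $\omega^\alpha$.
\end{theorem}

The proofs have three components.
\begin{enumerate}
\item Iterated $\Pi_k$-reflection proves every provably progressive $\Pi_k$ formula (Section~\ref{sec:lob}). This is a familiar kind of reflexive induction \cite{Sch79}. We use this rule where \cite{PRR25} uses the full scheme of transfinite induction.
\item Every true $\Pi_k$ sentence follows from such a formula on an order of type $\omega^{\lfloor k/2\rfloor}+1$ (Sections~\ref{sec:trees} and~\ref{sec:upper}).
\item A progression along an arbitrary presentation can be simulated by the standard one, given a true sentence of the right complexity (Section~\ref{sec:lower}). This refines the lower bound argument of \cite[\S5]{PRR25}.
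\end{enumerate}
Sections~\ref{sec:O} and~\ref{sec:hyp} apply these components to Theorems~\ref{thm:O} and~\ref{thm:hyp}.

The link between the arithmetical hierarchy and the ordinals below $\omega^\omega$ goes back to Kreisel, Shoenfield and Wang \cite{KSW60}. That $\Pi^0_{2\alpha+1}$ facts can be coded into copies of $\omega^\alpha$ is known from the work of Ash and Knight \cite{AK90}, and Westrick \cite{Wes14} proved a related theorem for trees. For finite $\alpha$, the coding is carried out in \cite{PRR25} by repeated jump inversion inside $\mathsf{ACA}_0$. We give instead a single construction for all $\alpha$, in the spirit of true stage arguments \cite{Mon14}. The half of its verification that has to be formalized needs no more than the reflection principles themselves provide. The order type is computed outside the theory.

\section{Progressions and L\"ob's theorem}\label{sec:lob}

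\subsection{Partial reflection and its iterations}
We formulate $\EA$ with a symbol for exponentiation, and call bounded formulas elementary or $\Pi_0$. The classes $\Pi_k$ are cumulative and are considered up to equivalence in $\EA$. A c.e.\ theory is given by a $\Sigma_1$ definition of its axioms, and a proof must list a witness for every axiom it uses. This convention avoids collection over $\EA$ and changes nothing over $\PA$. Our theories contain $\EA$, provably in $\EA$.

We use the following standard facts; see \cite{Bek05,HP93}.
\begin{itemize}
\item[(F1)] For $k\ge1$ there is a $\Pi_k$ formula $\Tr_k$ such that $\EA$ proves $\psi(\vec x)\leftrightarrow\Tr_k(\gn{\psi(\dot{\vec x})})$ for each $\psi\in\Pi_k$. Hence $\RFN_k(U)$ is equivalent over $\EA$ to its instance for $\Tr_k$, a $\Pi_k$ sentence. These formulas and proofs are produced by elementary functions, verifiably in $\EA$.
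\item[(F2)] $\EA+\RFN_2(\EA)$ proves that iterated exponentiation is total. For $k\ge1$, the theory $\EA+\RFN_{k+2}(\EA)$ contains $\mathsf I\Sigma_k$ \cite{Lei83}. It therefore proves strong collection for $\psi\in\Sigma_k$:
\[\forall b\,\exists b'\,(\forall i\le b)\big(\exists j\,\psi(i,j)\to(\exists j\le b')\,\psi(i,j)\big).\]
\item[(F3)] If $U$ is sound and c.e., then $U+\Th_{k-1}\nvdash\RFN_k(U)$ \cite{KL68}. Indeed, if $U+\sigma\vdash\RFN_k(U)$ with $\sigma\in\Th_{k-1}$, then reflection for $\neg\sigma$ shows that $U+\sigma$ proves its own consistency.
\end{itemize}

Fix $1\le m\le\infty$ and a $\Sigma_1$ formula $y\lhd x$. As in \cite[\S2.3]{PRR25}, the Diagonal Lemma gives a uniformly c.e.\ family of theories, the \emph{progression along $\lhd$}, whose axioms are, provably in $\EA$,
\[T_a=T+\bigcup_{b\lhd a}\RFN_m(T_b).\]
Put $T_a^+=T+\RFN_m(T_a)$. For finite $k\le m$, let $\rho_k(x)$ be the formula
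\[\forall z\,\big(\Prv_{T_x}(\gn{\Tr_k(\dot z)})\to\Tr_k(z)\big).\]
The sentences $\rho_k(\num a)$ axiomatize $T_a^+$ over $T$. If $\lhd$ is well-founded below $a$, then $T_a^+$ is sound by induction along $\lhd$, and so
\begin{equation}\label{eq:sound}
T_a^+\subseteq T+\Th_m.
\end{equation}

For a computable linear order $\mc L$, with any $\Sigma_1$ definition of its strict order as $\lhd$, we put $\RFN^{\mc L}_m(T)=T+\bigcup_{a\in\mc L}T_a^+$. In a well-order, the \emph{position} $|a|$ of $a$ is the order type of its predecessors. Let $\mc C$ be the order of Cantor normal forms below $\omega^\omega$. Then $\RFN^\gamma_m(T)$ is the theory $T_\gamma$ of the progression along $\mc C$.

Every computable ordinal is the type of an elementary order. To see this, tag each element $x$ of a computable copy with the time needed to compute the order on the numbers up to $x$, and keep it only if the result is a linear order.

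\subsection{The rule of transfinite induction}
A formula $G$ is \emph{progressive} if $\forall x\,((\forall y\lhd x)\,G(y)\to G(x))$.

\begin{lemma}\label{lem:rule}
Let $1\le k\le m$ be finite and $G\in\Pi_k$. If $T+\RFN_k(T)$ proves that $G$ is progressive, then $T_a^+\vdash G(\num a)$ for all $a$.
\end{lemma}
\begin{proof}
Let $\theta$ be $\forall x\,(\rho_k(x)\to G(x))$. By L\"ob's theorem it is enough to derive $\theta$ in $T$ from $\Prv_T(\gn\theta)$. Assume $\rho_k(x)$. For $y\lhd x$, the theory $T_x$ proves both $\theta$ and $\rho_k(\num y)$, and hence $G(\num y)$. By $\rho_k(x)$, $G(y)$ holds for all $y\lhd x$. Since $\rho_k(x)$ also implies $\RFN_k(T)$, the formula $G$ is progressive, and $G(x)$ follows.
\end{proof}

\subsection{Comparing two progressions}
If $y\lhd x$ is $\exists v\,\delta(y,x,v)$ with $\delta$ bounded, write $y\lhd_s x$ for $y\le s\land(\exists v\le s)\,\delta(y,x,v)$. Let $\lhd'$ be a second $\Sigma_1$ relation, with theories $T'_a$ and formulas $\rho'_k$ for the same $T$ and $m$. A formula $Z$ is a \emph{simulation} of $\lhd$ in $\lhd'$ if, for all $x,x',s$,
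\begin{equation}\label{eq:sim}
Z(x,x')\to\exists t\,\exists f\,(\forall y\lhd_s x)\big(f(y)\lhd'_t x'\land Z(y,f(y))\big).
\end{equation}
Here $f$ ranges over codes of finite functions. For example, if $\EA$ proves that an elementary function embeds one elementary order in another, then it proves that the graph of this function is a simulation.

\begin{lemma}\label{lem:sim}
Let $1\le k\le m$ be finite and $Z\in\Pi_{k-1}$. If $T+\RFN_k(T)$ proves that $Z$ is a simulation, then
\[T_a^+\subseteq (T'_{a'})^++Z(\num a,\num{a'})\qquad\text{for all }a,a'.\]
\end{lemma}
\begin{proof}
For finite $j$ with $k\le j\le m$, let $\theta_j$ be
\[\forall x,x'\,\big(Z(x,x')\land\rho'_j(x')\to\rho_j(x)\big).\]
Let $\Theta$ be the sentence saying that $T\vdash\theta_j$ for all such $j$. The lemma follows once $\Theta$ is known to be true. We describe proofs of $\theta_j$ in $T+\Theta$ that are constructed elementarily from $j$. They show that $\EA\vdash\Prv_{\EA}(\gn\Theta)\to\Theta$, and L\"ob's theorem then gives $\EA\vdash\Theta$.

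Work in $T+\Theta$, and assume $Z(x,x')$ and $\rho'_j(x')$. The latter implies $\RFN_k(T)$, so \eqref{eq:sim} holds. Suppose that $T_x\vdash\Tr_j(\num z)$. By (F1) there are $s$ and a finite $l$ with $k\le l\le m$ such that
\[T+\{\rho_l(\num y):y\lhd_s x\}\vdash\Tr_j(\num z).\]
Take $t$ and $f$ from \eqref{eq:sim}, and let $\eta(s,x,f)$ be the $\Pi_{k-1}$ formula $(\forall y\lhd_s x)\,Z(y,f(y))$. By $\Theta$, the theory $T'_{x'}$ proves $\theta_l$. The sentences $\rho'_l(\num{f(y)})$ for $y\lhd_s x$ are among its axioms, and $t$ supplies a bound for their witnesses. Hence
\[T'_{x'}\vdash\eta(\num s,\num x,\num f)\to\Tr_j(\num z).\]
This is a numerical instance of a $\Pi_j$ formula, so it holds by $\rho'_j(x')$. Since $\eta(s,x,f)$ holds, so does $\Tr_j(z)$. This proves $\rho_j(x)$.
\end{proof}

\section{Well-orders from finite approximations}\label{sec:trees}

\subsection{Ranked graphs}
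A \emph{ranked graph} consists of an elementary edge relation $i\ed j$ on $\mathbb N$ and an elementary \emph{rank function} $r$ from $\mathbb N$ to an elementary well-order, such that $\EA$ proves that $i\ed j$ implies $r(j)<r(i)$. We identify ranks with ordinals. By recursion on ranks, every $D\subseteq\mathbb N$ has a unique \emph{kernel} $K_D\subseteq D$ satisfying
\begin{equation}\label{eq:kernel}
i\in K_D\iff\text{there is no $j\in K_D$ with $i\ed j$}\qquad(i\in D).
\end{equation}
Put $K=K_{\mathbb N}$. One should read $i$ as the sentence $\bigwedge_{i\ed j}\neg j$, which has complexity $\Pi_{r(i)}$. Then $K$ is the set of true sentences, and for finite $D$ the set $K_D$ is a guess at $K\cap D$.

For $i\in D\setminus K_D$, let $w_D(i)$ be the least number $j\in K_D$ with $i\ed j$, and put $w=w_{\mathbb N}$. We say that $i$ \emph{needs $j$ in $D$} if
\[i\in D\setminus K_D,\qquad j\le w_D(i),\qquad r(j)<r(i).\]
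No edge from $i$ to $j$ is required. The set $D$ is \emph{closed} if it contains every number that one of its elements needs in $D$. It is \emph{correct} if $K_D\subseteq K$. In that case $K_D=K\cap D$, because every element of $D\setminus K_D$ has an edge into $K_D$.

For closed $D$ and $A\subseteq D$, let $D[A]$ be the least superset of $A$ containing everything that its elements need in $D$. It contains $w_D(i)$ for each $i\in D[A]\setminus K_D$. Hence its kernel is $K_D\cap D[A]$, and $w_{D[A]}$ is a restriction of $w_D$. It follows that $D[A]$ is closed and that $D[A][B]=D[B]$ for $B\subseteq D[A]$.

\begin{definition}
Fix $q$, and let $A_s=\{i<s:r(i)<r(q)\}$. The nodes of the tree $\mathbb S_q$ are the pairs $(s,D)$ such that
\begin{enumerate}
\item $D$ is a finite closed set with $A_s\subseteq D$ and $D=D[A_s]$;
\item there is no $j\in K_D$ with $q\ed j$.
\end{enumerate}
The root is $(0,\emptyset)$, and the parent of $(s+1,D)$ is $(s,D[A_s])$. A node $(s,D)$ is \emph{true} if $\{q\}\cup K_D\subseteq K$. Let $\mc S_q$ be the Kleene--Brouwer order on $\mathbb S_q$: a node lies above its proper descendants, and the subtrees of its children are arranged according to the numerical codes of the children.
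\end{definition}

In a node $(s,D)$, all elements of $D$ have rank below $r(q)$. If $(t,E)$ is a descendant of $(s,D)$, then $K_D\subseteq K_E$. For finite $D$, both $K_D$ and $D[A]$ are found by a search through the subsets of $D$. So the facts about finite sets stated above are provable in $\EA$, and the $\mc S_q$ are elementary orders uniformly in $q$.

\subsection{True nodes}
The root of $\mathbb S_q$ is true exactly when $q\in K$. The next lemma is the half of the verification that we shall formalize. Its proof works in $\EA$ for any formula $K$ that satisfies \eqref{eq:kernel} with $D=\mathbb N$.

\begin{lemma}\label{lem:child}
Assume that
\begin{itemize}
\item[$(\ast_q)$] every finite set of numbers of rank below $r(q)$ is contained in a finite closed correct set.
\end{itemize}
Then every true node of $\mathbb S_q$ has a true child.
\end{lemma}
\begin{proof}
Let $(s,D)$ be true, and take a finite closed correct $C\supseteq D\cup A_{s+1}$. Then $K_D=K_C\cap D$. For $i\in D\setminus K_D$ we have $w_C(i)\le w_D(i)$, so $i$ needs $w_C(i)$ in $D$. Thus $w_C(i)\in K_D$, and $w_C(i)=w_D(i)$. The elements of $D$ therefore have the same needs in $C$ as in $D$, which gives $C[A_s]=D[A_s]=D$.

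The set $E=C[A_{s+1}]$ is closed and correct. Since $q\in K$, there is no edge from $q$ into $K_E$. So $(s+1,E)$ is a true node, and its parent is $(s,C[A_s])=(s,D)$.
\end{proof}

\subsection{The order type}
If $q\notin K$, then every node makes a mistake. We show that, with finitely many exceptions, its descendants make a mistake at least \emph{two} ranks lower. This is why one power of $\omega$ accounts for two quantifiers.

\begin{proposition}\label{prop:type}
If $q\notin K$ and $r(q)\le2\alpha$, then $\mc S_q$ is a well-order of type less than $\omega^\alpha$.
\end{proposition}
\begin{proof}
Say that a node $\nu=(s,D)$ \emph{overlooks} $j$ if $j\in K$ and $i\ed j$ for some $i\in\{q\}\cup K_D$. As $q\notin K$, every node overlooks some number. Let $d(\nu)<r(q)$ be the least rank of a number overlooked by $\nu$. Such a number is also overlooked by all descendants of $\nu$, so $d$ does not increase along branches.

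\emph{Claim: only finitely many descendants $\mu$ of $\nu$ satisfy $d(\mu)+1\ge d(\nu)$.}

Fix $j$ overlooked by $\nu$ with $r(j)=d(\nu)$. Let $F$ be the least set that contains all numbers less than $j$ and everything that its elements need in $\mathbb N$. Each number needs only finitely many numbers, all of smaller rank, so $F$ is finite by K\"onig's lemma. Let $\mu=(t,E)$ be a descendant with $d(\mu)+1\ge r(j)$. We show in four steps that $t\le j$ and $E\subseteq F$.
\begin{enumerate}
\item \emph{$K_E$ and $K$ agree on the elements of $E$ of rank below $r(j)$.} Otherwise take a disagreement $i$ of least rank. If $i\in K\setminus K_E$, then $w_E(i)$ is a disagreement of smaller rank. So $i\in K_E\setminus K$, and $\mu$ overlooks $w(i)$. Then $d(\mu)+1\le r(i)<r(j)$, a contradiction.
\item \emph{If $i\in E\setminus K_E$ and $r(i)\le r(j)$, then $i\notin K$ and $w_E(i)=w(i)$.} By (1), $w_E(i)\in K$. Hence $i\notin K$ and $w(i)\le w_E(i)$. Since $E$ is closed, $w(i)\in E$. By (1) again, $w(i)\in K_E$, which gives equality.
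\item \emph{$j\notin E$.} Otherwise $j\in K_E$ by (2), because $j\in K$. But there is an edge to $j$ from $\{q\}\cup K_E$, and no edge leads from this set into $K_E$.
\item \emph{$t\le j$ and $E\subseteq F$.} By (3), $j\notin A_t$. As $r(j)<r(q)$, this gives $t\le j$, and so $A_t\subseteq F$. Now let $i\in(E\cap F)\setminus K_E$. If $r(i)>r(j)$, then $w_E(i)<j$, since otherwise $i$ would need $j$ in $E$, contrary to (3). If $r(i)\le r(j)$, then $i$ has the same needs in $E$ as in $\mathbb N$, by (2). In both cases everything that $i$ needs in $E$ lies in $E\cap F$. Therefore $E=E[A_t]\subseteq F$.
\end{enumerate}
This proves the claim.

Define the ordinal $e(\nu)$ by $d(\nu)\in\{2e(\nu),2e(\nu)+1\}$. Then $e$ does not increase along branches, and by the claim only finitely many descendants of $\nu$ have the value $e(\nu)$. We show that the subtree at $\nu$ is well-ordered with type less than $\omega^{e(\nu)+1}$. We use induction on $e(\nu)$, with a side induction on the number of those descendants. The subtree is the sum, of length at most $\omega$, of the subtrees at the children of $\nu$, followed by one point. By the induction hypotheses every summand has type less than $\omega^{e(\nu)+1}$, and all but finitely many have type less than $\omega^{e(\nu)}$. A tail of the sum therefore has type at most $\omega^{e(\nu)}$, and the whole has type less than $\omega^{e(\nu)+1}$.

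For the root we have $2e(\nu)<r(q)\le2\alpha$, so $e(\nu)+1\le\alpha$.
\end{proof}

Orders of type less than $\omega^\alpha$ can be placed inside any longer well-order without changing its type.

\begin{lemma}\label{lem:insert}
Let $(\mc N_q)_{q\in\mathbb N}$ be uniformly elementary well-orders of type less than $\omega^\alpha$. Put $\pi=\omega^\alpha$ if $\alpha\ge1$, and $\pi=0$ if $\alpha=0$. Let $\mc M$ be an elementary well-order with an element $c$ at position $\pi$. Then the disjoint union of $\mc M$ and the $\mc N_q$ carries an elementary order $\mc L\cong\mc M$ in which $c$ still has position $\pi$. Provably in $\EA$, this order extends the given orders and puts every $\mc N_q$ below $c$.
\end{lemma}
\begin{proof}
If $\alpha=0$, the $\mc N_q$ are empty, although $\EA$ need not prove this. Take $\mc L=\sum_q\mc N_q+\mc M$.

If $\alpha\ge1$, let $o$ be the least element of $\mc M$, and let $c_q$ be the $\mc M$-largest element of $\{o\}\cup\{x\le q:x\prec^{\mc M}c\}$. Insert $\mc N_q$ directly after $c_q$, arranging orders with the same $c_q$ by increasing $q$. The sequence $(c_q)$ is nondecreasing and cofinal below the limit point $c$. So every proper initial segment of the part of $\mc L$ below $c$ meets only finitely many $\mc N_q$. It is thus a finite sum of well-orders of type less than $\omega^\alpha$. Hence the part below $c$ has type $\omega^\alpha$. The rest of $\mc M$ is unchanged.
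\end{proof}

\section{Feferman's completeness theorem for partial reflection}\label{sec:upper}

Theorem~\ref{thm:main} follows from the next proposition, applied to the standard order of type $\omega^n+1$.

\begin{proposition}\label{prop:complete}
Let $1\le k\le m$ be finite, let $n=\lfloor k/2\rfloor$, and let $\varphi\in\Th_k$. Put $\pi=\omega^n$ if $k\ge2$, and $\pi=0$ if $k=1$. For every elementary well-order $\mc M$ of type greater than $\pi$ there is an elementary order $\mc L\cong\mc M$ such that
\begin{enumerate}
\item some elementary map $\iota\colon\mc M\to\mc L$ is an embedding, provably in $\EA$;
\item in the progression along $\mc L$, the element $c$ at position $\pi$ satisfies $T_c^+\vdash\varphi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\varphi$ as $\varphi_0$, where $\varphi_k$ is bounded and
\[\varphi_l(x_1,\dots,x_l)=\forall x_{l+1}\,\neg\varphi_{l+1}(x_1,\dots,x_{l+1})\qquad(l<k).\]
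Give rank $k-l$ to the codes of sequences of length $l<k$, and rank $0$ to all other numbers. Draw an edge $u\ed u^\frown x$ if $u$ has length less than $k-1$, or if $u$ has length $k-1$ and $\varphi_k(u^\frown x)$ holds. The kernel $K$ consists of the numbers of rank $0$ and the sequences $u$ of length $l<k$ with $\varphi_l(u)$. We use this description as the formal definition of $K$. Then $\EA$ proves \eqref{eq:kernel} for $K$, and on numbers of rank at most $l$ membership in $K$ is $\Pi_l$. For the empty sequence $p$, the statement $p\in K$ is $\varphi$.

Let $\mc N_q=\mc S_q$ if $p\ed q$, and let $\mc N_q$ be empty otherwise. If $p\ed q$, then $r(q)=k-1\le2n$, and $q\notin K$ because $\varphi$ is true. By Proposition~\ref{prop:type}, each $\mc N_q$ has type less than $\omega^n$. Lemma~\ref{lem:insert} gives $\mc L$, $c$ and $\iota$.

We claim that $\EA+\RFN_k(\EA)$ proves $(\ast_q)$ for all $q$ of rank $k-1$. For $k\le2$ this is immediate, since every set of numbers of rank $0$ is closed and correct. For $k\ge3$, reason in that theory, and let $b_{k-2}$ bound the given finite set. The formula
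\[r(i)\le k-2\ \land\ i\ed j\ \land\ j\in K\]
is $\Pi_{k-3}$. By $k-2$ applications of strong collection (F2), choose $b_{k-2}\le b_{k-3}\le\dots\le b_0$ such that, for $1\le l\le k-2$, each $i\le b_l$ of rank $l$ outside $K$ has an edge to some $j\in K$ with $j\le b_{l-1}$. Put
\[C=\{i:r(i)\le k-2\text{ and }i\le b_{r(i)}\}.\]
This finite set contains the given one. It also contains all $j\le b_{l-1}$ of rank below $l$. So each element of $C\setminus K$ has an edge into $K\cap C$, and going through the ranks $0,\dots,k-2$ one at a time gives $K_C=K\cap C$. Moreover $w_C(i)\le b_{l-1}$ for $i\in C\setminus K_C$ of rank $l$, so $C$ is closed. This proves the claim.

Now let $G(x)$ be the conjunction of the following two conditions:
\begin{itemize}
\item if $x=c$, then $\varphi$;
\item if $x$ belongs to one of the $\mc N_q$, then $x$ is not a true node.
\end{itemize}
Being a true node of $\mc N_q$ is a $\Pi_{k-1}$ property, so $G$ is $\Pi_k$. Reason in $\EA+\RFN_k(\EA)$, and suppose that $G(x)$ fails. If $x=c$, then $p\ed q$ for some $q\in K$, and the root of $\mathbb S_q$ is a true node below $c$. Otherwise $x$ is a true node, and by the claim and Lemma~\ref{lem:child} it has a true child, which lies below $x$. In either case $G$ fails at a predecessor of $x$. Thus $G$ is provably progressive, and Lemma~\ref{lem:rule} gives $T_c^+\vdash\varphi$.
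\end{proof}

\section{Lower bounds and the exact strength}\label{sec:lower}

We start with the usual complexity bound for positions in a well-order; compare \cite[\S5]{PRR25}. Ordinals $\xi$ are given in Cantor normal form. Until Section~\ref{sec:hyp} only finite $\alpha$ will be needed.

\begin{lemma}\label{lem:position}
Let $\alpha\ge1$, and let $\mc Y$ be a well-order of type less than $\omega^{\alpha+1}$ whose field and strict order are c.e. Then the relation ``$x\in\mc Y$ and $|x|\le\xi$'' is $\Sigma^0_{2\alpha}$.
\end{lemma}
\begin{proof}
By pulling back along an enumeration of the field, we may assume that $\mc Y$ is computable. Let $Q_\eta(x,y)$ say that the interval $[x,y)$ has type at most $\omega^\eta$. This holds if and only if, for every $z\in[x,y)$, the interval $[x,z)$ splits into finitely many consecutive intervals, possibly none, each satisfying $Q_{\eta'}$ for some $\eta'<\eta$. By effective recursion, $Q_\eta$ is $\Pi^0_{2\eta+1}$ uniformly in $\eta$.

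Take as parameters the finitely many points $c_i$ at positions $\omega^\alpha\cdot i$. Then $|x|\le\xi$ if and only if, for some $c_i\preceq x$, the interval $[c_i,x)$ splits into consecutive intervals satisfying $Q_{\eta_1},\dots,Q_{\eta_l}$, where all $\eta_j<\alpha$ and $\omega^\alpha\cdot i+\omega^{\eta_1}+\dots+\omega^{\eta_l}\le\xi$. This condition is $\Sigma^0_{2\alpha}$.
\end{proof}

We do not have to formalize this lemma. The one property of its defining formula that we use is a true sentence of the permitted complexity, so it can simply be assumed.

\begin{lemma}\label{lem:bound}
Let $Y$ be a set closed under $\lhd$-predecessors. Let $x\mapsto|x|$ map $Y$ to $\omega^\omega$ so that $y\lhd x\in Y$ implies $|y|<|x|$. Suppose that either
\begin{enumerate}
\item $n=0$, and both $Y$ and the map are elementary; or
\item $n\ge1$, and the relation ``$x\in Y$ and $|x|\le\xi$'' is $\Sigma^0_{2n}$.
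\end{enumerate}
If $m>2n+1$, then $T_a^+\subseteq\RFN_m^{|a|+1}(T)+\Th_{2n+1}$ for every $a\in Y$.
\end{lemma}
\begin{proof}
Let $\lhd'$ be the order of $\mc C$. In case (1), let $Z_0$ be the graph of the map. Let $\sigma$ be the true $\Pi_1$ sentence saying that $y\lhd x\in Y$ implies $y\in Y$ and $|y|<|x|$.

In case (2), define the given relation by a formula $Z_0(x,\xi)=\exists v\,P(x,\xi,v)$ with $P\in\Pi_{2n-1}$. Let $\sigma$ be the $\Pi_{2n+1}$ sentence
\[\forall x,\xi,s\,\Big(Z_0(x,\xi)\to\exists t,f,g\,(\forall y\lhd_s x)\big(f(y)\lhd'_t\xi\land P(y,f(y),g(y))\big)\Big).\]
It is true, as one sees by taking $f(y)=|y|$.

In both cases $Z=\sigma\land Z_0$ is $\Pi_{2n+1}$, and $\EA$ proves that it is a simulation. Since $Z(a,|a|)$ is true, Lemma~\ref{lem:sim} with $k=2n+2$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $m\le h(\gamma)$. The inclusion $\mathsf F^\gamma_m(T)\subseteq T+\Th_m$ follows from \eqref{eq:sound}. Conversely, a theorem of $T+\Th_m$ follows over $T$ from one $\varphi\in\Th_k$ with $k\le m$ finite. As $k\le h(\gamma)$, Proposition~\ref{prop:complete} applies to any elementary $\mc M\cong\gamma$.

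Suppose that $m>h(\gamma)=2n+1$, so that $\gamma\le\omega^{n+1}$. Let $a\in\mc L\cong\gamma$. The set $Y=\{x:x\preceq^{\mc L}a\}$ has type less than $\omega^{n+1}$. It is finite if $n=0$, and Lemma~\ref{lem:position} applies to it if $n\ge1$. So Lemma~\ref{lem:bound} gives $T_a^+\subseteq\RFN^\gamma_m(T)+\Th_{2n+1}$.

For the converse, let $\varphi\in\Th_{2n+1}$, and apply Proposition~\ref{prop:complete} to the initial segment of $\mc C$ of type $\gamma$. The resulting theory $\RFN^{\mc L}_m(T)$ proves $\varphi$. It contains $\RFN^\gamma_m(T)$ by Lemma~\ref{lem:sim}, applied to the graph of $\iota$. All the orders we constructed are elementary.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $k\ge2$ be finite. Then $\Th_k\subseteq\mathsf F^\gamma_m(T)$ if and only if $m\ge k$ and $\gamma>\omega^{\lfloor k/2\rfloor}$. Moreover, $\mathsf F^\gamma_m(T)\subsetneq\mathsf F^{\gamma+1}_m(T)$ if and only if $m>h(\gamma)$.
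\end{corollary}
\begin{proof}
Put $l=\min(m,h(\gamma))$. By Theorem~\ref{thm:exact}, $\mathsf F^\gamma_m(T)=U+\Th_l$ for a sound c.e.\ theory $U$. By (F3) it omits the true $\Pi_{l+1}$ sentence $\RFN_{l+1}(U)$. So it contains $\Th_k$ exactly when $k\le l$, which is the first assertion.

If $m>h(\gamma)$, then $U=\RFN^\gamma_m(T)$, and the omitted sentence belongs to $\mathsf F^{\gamma+1}_m(T)\supseteq\mathsf F^\gamma_m(T)$. Otherwise both sets equal $T+\Th_m$.
\end{proof}

\section{Progressions along Kleene's $\mc O$}\label{sec:O}

In this section $\lhd$ is the transitive closure of the relation generated by $b\lhd2^b$ for $b\ge1$, and by $\{e\}(i)\lhd3\cdot5^e$. It is a $\Sigma_1$ relation. For $a\in\mc O$ we have $b\lhd a$ exactly when $b<_{\mc O}a$, and $|a|$ is the ordinal denoted by $a$. The set $\mathsf O^\gamma_m(T)$ is the union of the sets of theorems of the $T_a$ with $a\in\mc O$ and $|a|=\gamma$. Put $b\oplus0=b$ and $b\oplus(i+1)=2^{b\oplus i}$. Thus $1\oplus i$ is the notation for $i$.

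We need the standard passage from orders to notations, together with a provable property of it.

\begin{lemma}\label{lem:notation}
For every elementary well-order $\mc L$ there is an elementary function $g\colon\mc L\to\mc O$ with $|g(x)|=\omega\cdot(1+|x|)$ such that $\EA+\RFN_2(\EA)$ proves, for all $x,y\in\mc L$ and all $j$,
\begin{equation}\label{eq:g}
1\oplus j\lhd g(x),\qquad y\prec x\to g(y)\oplus j\lhd g(x).
\end{equation}
\end{lemma}
\begin{proof}
By the recursion theorem, choose an elementary $g(x)=3\cdot5^{e(x)}$ such that $\{e(x)\}(i)=g(z)\oplus i$, where $z$ is the $\prec$-largest number with $z<i$ and $z\prec x$. If there is no such $z$, the value is $1\oplus i$.

Given $y$ and $j$, take $i>y,j$, and list the numbers $z<i$ with $z\prec x$ as $z_1\succ\dots\succ z_l$. Then
\[g(x)\rhd g(z_1)\oplus i\rhd g(z_1)\rhd g(z_2)\oplus i\rhd\dots\rhd g(z_l)\rhd1\oplus i.\]
This chain gives \eqref{eq:g}, with witnesses bounded by an iterated exponential function of $x$ and $i$. By (F2) the argument can be formalized as stated.

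By \eqref{eq:g}, the sequence $\{e(x)\}$ is $\lhd$-increasing. Induction along $\mc L$ now shows that $g(x)\in\mc O$, and that $|g(x)|$ is the supremum of $\omega$ and the ordinals $|g(y)|+\omega$ for $y\prec x$. This supremum is $\omega\cdot(1+|x|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:O}]
For each fixed $i$, $\EA$ proves that the finite correspondence $j\leftrightarrow1\oplus j$, $j\le i$, is a simulation in both directions. By Lemma~\ref{lem:sim}, $\mathsf O^\gamma_m(T)=\RFN^\gamma_m(T)$ for $\gamma\le\omega$. Since $\Th_0$ is provable in $\EA$, this is the required equation. From now on let $\gamma>\omega$.

\emph{Inclusion from left to right.} If $m\le h_{\mc O}(\gamma)$, use \eqref{eq:sound}. Otherwise $m>h_{\mc O}(\gamma)=2n+1$ and $\gamma\le\omega^{n+2}$. Let $b\in\mc O$ with $|b|<\gamma$, and put $Y=\{x:x\le_{\mc O}b\}$. The non-successor notations in $Y$ form a c.e.\ well-order $\mc Y$ of type less than $\omega^{n+1}$. Each $x\in Y$ is uniquely of the form $x_0\oplus i$ with $x_0\in\mc Y$, and then $|x|=\omega\cdot\zeta+i$, where $\zeta$ is the position of $x_0$ in $\mc Y$. If $n=0$, then $\mc Y$ is finite, so $Y$ and $x\mapsto|x|$ are elementary. If $n\ge1$, then ``$x\in Y$ and $|x|\le\xi$'' is $\Sigma^0_{2n}$, by Lemma~\ref{lem:position} for $\mc Y$. Lemma~\ref{lem:bound} gives $T_b^+\subseteq\RFN^\gamma_m(T)+\Th_{2n+1}$.

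\emph{Inclusion from right to left, for $m\ge2$.} Let $\varphi\in\Th_k$, where $k$ is finite and $1\le k\le\min(m,h_{\mc O}(\gamma))$. Let $\pi$ be as in Proposition~\ref{prop:complete}. Then $\omega\cdot(1+\pi)=\omega^{\lfloor k/2\rfloor+1}<\gamma$, so $\gamma=\omega\cdot(1+\delta)+i$ with $\delta\ge\pi$ and $i$ finite. Take an elementary $\mc M\cong\delta+1$, and let it be an initial segment of $\mc C$ if $\gamma<\omega^\omega$. Obtain $\mc L$, $c$ and $\iota$ from Proposition~\ref{prop:complete}, and $g$ from Lemma~\ref{lem:notation}. Put $a=g(\max\mc L)\oplus i$. Then $|a|=\gamma$ and $g(c)<_{\mc O}a$.

By \eqref{eq:g} and the bounds in its proof, $\EA+\RFN_2(\EA)$ proves that the graph of $g$ is a simulation. By Lemma~\ref{lem:sim}, $T^+_{g(c)}$ proves $\varphi$, and hence so does $T_a$. If $\gamma<\omega^\omega$, the same reasoning applies to the map
\[j\mapsto1\oplus j,\qquad\omega\cdot(1+\xi)+j\mapsto g(\iota(\xi))\oplus j\qquad(j<\omega,\ \xi\le\delta).\]
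Its graph is elementary, and it sends every ordinal below $\gamma$ to a notation below $a$. So $T_a$ also contains $\RFN^\gamma_m(T)$.

\emph{Inclusion from right to left, for $m=1$.} Here we use Turing's construction. Let $\varphi=\forall x\,\psi(x)$ be true, with $\psi$ bounded. Choose $b=3\cdot5^e$ such that $\{e\}(i)$ is $1\oplus i$ if $(\forall x\le i)\,\psi(x)$, and is $b$ otherwise. Then $b$ is a notation for $\omega$, and $\EA\vdash\neg\varphi\to\num b\lhd\num b$. So the $\Pi_1$ formula $x=\num b\to\varphi$ is provably progressive, and $T_b^+\vdash\varphi$ by Lemma~\ref{lem:rule}. Addition of notations gives $a>_{\mc O}b$ with $|a|=\gamma$.

Finally, as in Corollary~\ref{cor:sharp}, for $k\le m$ we have $\Th_k\subseteq\mathsf O^\gamma_m(T)$ exactly when $k\le h_{\mc O}(\gamma)$, that is, when $\gamma>\omega^{\lfloor k/2\rfloor+1}$.
\end{proof}

\section{Completeness for hyperarithmetical sentences}\label{sec:hyp}

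\subsection{The theory $\PA_\Lambda$}
Present the limit ordinal $\Lambda$ as $\omega\cdot\Lambda'$ for an elementary well-order $\Lambda'$. In this section $\mc C$ is the order of Cantor normal forms with exponents in $\Lambda$. Read each number as a triple $\langle\beta,e,v\rangle$ of rank $\beta$, where a first coordinate outside $\Lambda$ is read as $0$. Put
\[\langle\beta,e,v\rangle\ed\langle\beta',e',v'\rangle\iff\beta'<\beta\text{ and $\langle\beta',e'\rangle$ enters $W_e$ within $v'$ steps}.\]
A number of rank $\beta$ thus codes a c.e.\ conjunction of negations of sentences of lower rank. These are the computable infinitary propositional $\Pi_\beta$ sentences, and the kernel $K$ is the set of true ones. For $\beta\ge1$, every $\Pi^0_\beta$ set is the preimage of $K$ under a computable function with values of rank at most $\beta$; see \cite[Chapter~7]{AK00}.

The theory $\PA_\Lambda$ is $\PA$ with a new predicate $\K$, ordinary induction for the extended language, and the axiom
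\[\forall i\,\big(\K(i)\leftrightarrow\forall j\,(i\ed j\to\neg\K(j))\big).\]
Soundness refers to the structure $(\mathbb N,K)$, and $T$ is assumed to contain $\PA_\Lambda$ provably in $\EA$. Put $\Th_\beta=\{\K(\num p):p\in K,\ r(p)\le\beta\}$. Let $\RFN_\beta(U)$ be the sentence
\[\forall i\,\big(r(i)\le\beta\land\Prv_U(\gn{\K(\dot i)})\to\K(i)\big),\]
and let $\RFN_\infty(U)$ be uniform reflection for the whole extended language. The progressions and the sets $\mathsf F^\gamma_\beta(T)$ are defined as before. Reflection for transfinite levels was studied by Beklemishev and Pakhomov \cite{BP22}, using a hierarchy of truth predicates.

For $\beta\ge1$, call a formula $\Pi_\beta$ if it is equivalent in $\PA_\Lambda$ to one of the form
\begin{equation}\label{eq:nf}
\forall j\,\big(r(j)<\beta\land W(j,\vec x)\to\neg\K(j)\big)
\end{equation}
with $W$ an arithmetical $\Sigma_1$ formula. The third coordinate of a number does not affect its outgoing edges. So, by the $s$-$m$-$n$ theorem, \eqref{eq:nf} is provably equivalent to $\K(f(\vec x))$ for an elementary $f$ with values of rank $\beta$. Hence $\RFN_\beta$ implies uniform reflection for all $\Pi_\beta$ formulas.

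In the same way, each finite set $P$ has an elementarily computed conjunction $\bigwedge P$. Its rank is the maximum of the ranks in $P$, and provably $\K(\bigwedge P)\leftrightarrow(\forall i\in P)\,\K(i)$. From \eqref{eq:nf} we see that $\Pi_\beta$ contains the bounded arithmetical formulas, contains the $\Pi_{\beta'}$ formulas and their negations for $\beta'<\beta$, and is closed under $\land$ and $\forall$. It is also closed under $\lor$, because $\neg\K(j)\lor\neg\K(j')$ is equivalent to $\neg\K(\bigwedge\{j,j'\})$.

These are the properties of formula classes that were used in Section~\ref{sec:lob}. So, for progressions based on $\RFN_\beta$, Lemma~\ref{lem:rule} holds for $G\in\Pi_\beta$, and Lemma~\ref{lem:sim} holds for $Z\in\Pi_{\beta'}$ with $\beta'<\beta$. In the proof of the latter one takes $j=l=\beta$, and uses $\K$ on numbers of rank at most $\beta$ as the truth definition. For $\RFN_\infty$ both lemmas hold for arbitrary formulas, by the original proofs applied to the quantifier hierarchy of the extended language.

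\subsection{Proof of Theorem~\ref{thm:hyp}}
\emph{Inclusion from left to right.} For $\beta\le2\alpha+1$ this follows from soundness, as in \eqref{eq:sound}. For $\beta>2\alpha+1$ we repeat the proof of Lemma~\ref{lem:bound}, and only the complexity of $\sigma$ needs checking. By Lemma~\ref{lem:position}, we may take $Z_0$ to be the negation of a formula \eqref{eq:nf} of level $2\alpha$. Such negations are closed under existential quantifiers. They are also closed under bounded universal quantifiers, by collection and the operation $\bigwedge$. Hence the sentence $\sigma$ saying that $Z_0$ is a simulation is $\Pi_{2\alpha+1}$. We obtain
\begin{equation}\label{eq:hypbound}
T_a^+\subseteq\RFN_\beta^{|a|+1}(T)+\Th_{2\alpha+1}\qquad\text{whenever }|a|<\omega^{\alpha+1}.
\end{equation}
This also holds for $\alpha=0$, by case (1) of Lemma~\ref{lem:bound}.

\emph{The unprovable sentence.} Put $U=\RFN_\infty^{\omega^\alpha}(T)$. Applying \eqref{eq:hypbound} to the ordinals below $\alpha$, we see that every iteration of full reflection of length at most $\omega^\alpha$ is contained in $U+\bigcup_{\beta'<2\alpha}\Th_{\beta'}$. By the argument for (F3), this theory does not prove the true $\Pi_{2\alpha}$ sentence $\RFN_{2\alpha}(U)$.

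\emph{Inclusion from right to left.} Put $\kappa=\min(\beta,2\alpha+1)$, and let $p\in K$ have rank at most $\kappa$. Since finite conjunctions are available, it is enough to find $\mc L\cong\gamma$ such that $\RFN^{\mc L}_\beta(T)$ proves $\K(\num p)$ and, if $\beta>\kappa$, contains $\RFN^\gamma_\beta(T)$. If $p\ed q$, then $q\notin K$ and $r(q)\le2\alpha$. For these $q$ we define a well-order $\mc N_q$ of type less than $\omega^\alpha$ and a condition $G$ on it. For all other $q$, let $\mc N_q$ be empty.

\emph{Case 1: $r(q)<\omega^\alpha$.} Let $\mc N_q$ be a copy of $\{\xi\in\Lambda:\xi<r(q)\}$ followed by $\mc S_q$. Its type is less than $\omega^\alpha$ by Proposition~\ref{prop:type}. On $\mc S_q$, let $G$ say that the node is not true. At $\xi<r(q)$, let $G$ say that every number of rank $\xi$ belongs to a finite closed correct set of numbers of rank at most $\xi$.

Both conditions have the form \eqref{eq:nf} at level $\kappa$, uniformly in $q$. The first is $\neg\K(\bigwedge(\{q\}\cup K_D))$. The second says that $\neg\K(j_i)$ for all $i$ of rank $\xi$. Here $j_i$ has rank $r(q)$ and is the conjunction of the negations of all $\bigwedge K_C$, where $C\ni i$ is a finite closed set of numbers of rank at most $\xi$.

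We check in $\PA_\Lambda$ that $G$ is progressive on $\mc N_q$. A finite set $C$ is closed and correct if and only if it contains everything that its elements need in $\mathbb N$. Indeed, either condition implies that $K_C=K\cap C$ and that $w_C$ is a restriction of $w$. In particular, finite unions of closed correct sets are closed and correct. Suppose that $G$ holds below $\xi$, and let $i$ have rank $\xi$. By collection, choose closed correct sets as in $G$ for the finitely many numbers that $i$ needs in $\mathbb N$. Their union together with $i$ is the set required at $\xi$. Similarly, if $G$ holds at all $\xi<r(q)$, then $(\ast_q)$ holds. Progressiveness at the nodes of $\mathbb S_q$ then follows from Lemma~\ref{lem:child}.

\emph{Case 2: $r(q)\ge\omega^\alpha$.} Since $r(q)\le2\alpha$, this forces $r(q)=\alpha=\omega^\alpha$. There is no room for a copy of $r(q)$, but a cruder tree suffices. Its nodes are the pairs $(s,f)$ such that $f$ is a function on $A_s$, for each $i\in A_s$ either $f(i)=i$ or $i\ed f(i)$, and there is no edge within $P_f=\{q\}\cup\operatorname{ran}f$. Parents are obtained by restriction. Call a node true if $P_f\subseteq K$. Let $\mc N_q$ be the Kleene--Brouwer order, and let $G$ say that the node is not true. Provably in $\PA_\Lambda$, every true node has a true child: if $s\in A_{s+1}$, put $f(s)=s$ when $s\in K$ and $f(s)=w(s)$ otherwise. So $G$ is progressive on $\mc N_q$.

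To bound the order type, let $d(s,f)<\alpha$ be the least rank of a number $j\in K$ that receives an edge from $P_f$, and fix such a $j$ of that rank. It exists because $q\notin K$. If $(t,f')$ is a descendant with $t>j$, then $f'(j)\ne j$. So $j\ed f'(j)$ and $f'(j)\notin K$, whence $d(t,f')<d(s,f)$. By induction on $d$, the subtree at a node $\nu$ is well-founded of height less than $\omega\cdot(d(\nu)+1)$. The Kleene--Brouwer order of a tree of height $\zeta$ has type at most $\omega^\zeta+1$. As $\alpha=\omega^\alpha$, the type of $\mc N_q$ is less than $\omega^\alpha$.

The distinction between the two cases is elementary in $q$. Apply Lemma~\ref{lem:insert} to the $\mc N_q$ and the initial segment $\mc M$ of $\mc C$ of type $\gamma$. Let $G(c)$ be $\K(\num p)$, and let $G$ hold at the other points of $\mc M$. Provably in $\PA_\Lambda$, if $G(c)$ fails, then the root of one of the trees is a true node below $c$. So $G$ is a provably progressive $\Pi_\kappa$ formula on $\mc L$, and $T_c^+\vdash\K(\num p)$ by Lemma~\ref{lem:rule}. If $\beta>\kappa$, then Lemma~\ref{lem:sim}, applied to the inclusion of $\mc M$ in $\mc L$, gives $\RFN^\gamma_\beta(T)\subseteq\RFN^{\mc L}_\beta(T)$. \qed

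\section{Discussion and Open Questions}

Feferman's theorem is usually taken to show that the length of a progression does not measure the strength of what it proves. Theorem~\ref{thm:exact} shows how far this goes. For $\omega^n<\gamma\le\omega^{n+1}$, all presentations of $\gamma$ together prove no more than the standard one does with the help of the true $\Pi_{2n+1}$ sentences. By Corollary~\ref{cor:sharp}, each further step of full reflection below $\omega^\omega$ proves something that no shorter progression proves, however it is presented.

Our theorems describe the union of the theories $\RFN^{\mc L}_m(T)$ over all $\mc L\cong\gamma$. We do not know a description of the individual theories that occur. For instance, which true $\Pi_k$ sentences are \emph{equivalent} over $T$ to $\RFN^{\mc L}_k(T)$ for some $\mc L\cong\omega^{\lfloor k/2\rfloor}+1$? Our proof that true nodes have true children also relies on classical logic, and it would be interesting to find the optimal bounds over Heyting arithmetic.

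\end{document}
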